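# Subquadratic counting by replacing coins with their means

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Anand, Feng, Freifeld, Guo and Wang on approximating the hard-core partition function in subquadratic time. The proof evaluates one multilinear identity recursively, and it gives a better exponent. A weighted form of the argument proves their theorems on graphs of polynomial growth, with no use of planarity. As a further application, we obtain subquadratic counting for the hard-core model throughout the uniqueness regime.

## 1. Introduction

The hard-core model on a graph $G=(V,E)$ with fugacity $\lambda>0$ gives each independent set $I$ probability $\lambda^{|I|}/Z$, where $Z=\sum_I\lambda^{|I|}$.

We say that $Z$ *can be approximated in time $T$* if a randomised algorithm, given an $n$-vertex graph and $\varepsilon\in(0,1)$, halts within time $T$ and outputs a value in $(1\pm\varepsilon)Z$ with probability at least $3/4$. As in [1], the degree bound and the model parameters are constants, and arithmetic operations and biased coin flips have unit cost.

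### Previous results

The main hard-core theorem of Anand, Feng, Freifeld, Guo and Wang is the following.

**Theorem A** ([1]). *Fix $k>0$, $\Delta\ge2$ and $\lambda<\frac1{\Delta^k(\Delta-1)}$. On graphs of maximum degree $\Delta$, the hard-core partition function can be approximated in time $\widetilde O\big((n/\varepsilon)^{1+1/(2k)}\big)$.*

They also treat general spin systems. The definitions are recalled in Section 3.2.

**Theorem B** ([1]). *Consider a permissive spin system with exponential strong spatial mixing on a family of graphs whose balls of radius $r$ have $O(r^d)$ vertices. For some $c>0$, its partition function can be approximated in time $\widetilde O\big((n/\varepsilon)^2/2^{c(\log(n/\varepsilon))^{1/d}}\big)$. If $d=2$ and the graphs are planar, time $\widetilde O\big((n/\varepsilon)^{2-c}\big)$ suffices.*

The proof of Theorem A builds Weitz's self-avoiding walk tree [8] and draws a boundary condition on it with the Anand–Jerrum marginal sampler [2]. It relies on a quantitative correlation decay theorem, on the correctness theorem for the sampler, and on a tail bound for the sampler's running time. The proof of Theorem B uses look-up tables and, in the planar case, treewidth algorithms.

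Chen, Chen, Liu and Zhang [3] obtained time $\widetilde O((n/\varepsilon)^{2-c})$ for every $\lambda<1/(\Delta-1)$, and for many other models. They give two methods. One sharpens the variance analysis on the self-avoiding walk tree. The other simulates $N$ runs of the sampler together by drawing binomial random variables. This *aggregate sampler* is the simplest earlier route to subquadratic counting that we know.

With $a=\lambda/(1+\lambda)$, the cost recurrence given for the aggregate sampler is $T(N)=1+\Delta T(aN)$, which has exponent $\log\Delta/\log(1/a)$. At the edge of the range of Theorem A this is at least $1/(k+1)$, so it does not recover Theorem A for $k>1$.

### What is new

**Theorem 1.** *Let $\Delta\ge2$ and $0<\lambda<1/(\Delta-1)$, and put $a=\lambda/(1+\lambda)$. On graphs of maximum degree $\Delta$, the hard-core partition function can be approximated in time $O\big(n(n/\varepsilon^2)^\gamma\big)$, where*
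$$\gamma=\frac{\log\Delta}{\log\big(1/(a^2\Delta)\big)}<1 .$$

Note that $n(n/\varepsilon^2)^\gamma\le(n/\varepsilon)^{1+\gamma}$ whenever $\gamma\le1$.

Section 2 proves Theorem 1 and deduces Theorem A for all $k$ and $\Delta$. The exponent $1/(2k)$ improves to $1/(2k+1)+o(1)$ as $\Delta\to\infty$, and the logarithmic factors disappear.

That proof is our main contribution. It needs no self-avoiding walk tree, spatial mixing theorem, tail bound or binomial sampler, and it uses no result from the literature. Its key step is the inequality $\operatorname{Var}(XY)\le\operatorname{Var}X+\operatorname{Var}Y$ for independent $X,Y\in[0,1]$.

Section 3 proves the following, which contains both parts of Theorem B.

**Theorem 2.** *For a permissive spin system with exponential strong spatial mixing on a family of graphs of polynomial growth, the partition function can be approximated in time $O\big(n(n/\varepsilon^2)^\gamma\big)$ for some constant $\gamma<1$.*

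Up to logarithmic factors, this should also follow by combining [2] with the general aggregation theorem of [3], so here we claim only the short proof.

Section 4 is not needed for Theorems A and B. It uses the lemma behind Theorem 2 to answer a question left open in [3].

**Theorem 3.** *Let $\Delta\ge3$ and $0<\lambda<\lambda_c(\Delta)=(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta$. On graphs of maximum degree $\Delta$, the hard-core partition function can be approximated in time $O\big(n(n/\varepsilon^2)^\gamma\big)$ for some $\gamma=\gamma(\Delta,\lambda)<1$.*

**Sources of ideas.** The reduction to marginals is standard [4], and its use with unbiased low-variance estimators follows [1]. At their lowest level, the recursions for Theorems 1 and 2 are the Anand–Jerrum sampler, whose needed properties we reprove. The procedure in Section 3.1 can be viewed as the aggregate sampler of [3] with its random splits replaced by their means. Replacing a random choice by its mean is a classical variance reduction device. Recursive unbiased product estimators also appear in [6], where they give quadratic-time counting in the local lemma regime.

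## 2. Proof of Theorems 1 and A

### 2.1 The estimator

For $v\in U\subseteq V$, let $p(U,v)$ be the probability that $v$ is unoccupied in the hard-core model on $G[U]$. Thus $p(U,v)=Z(U\setminus\{v\})/Z(U)$, where $Z(U)$ is the partition function of $G[U]$.

Let $u_1,\dots,u_d$ be the neighbours of $v$ in $U$, in a fixed order, and put $U_i=U\setminus\{u_1,\dots,u_{i-1}\}$. If some $u_i$ is occupied, then $v$ is not. Given that none is occupied, $v$ is occupied with probability $a$. Conditioning a vertex to be unoccupied amounts to deleting it, so the chain rule gives
$$p(U,v)=1-a\prod_{i=1}^d p(U_i,u_i).\tag{1}$$

The hypothesis $\lambda<1/(\Delta-1)$ says exactly that $a\Delta<1$. We evaluate (1) recursively. For the first $\ell$ levels we use the number $a$, and below them we use a coin with mean $a$.

> **Est**$(U,v,\ell)$
>
> 1. If $\ell>0$, set $B=a$. If $\ell=0$, draw $B\sim\mathrm{Bernoulli}(a)$.
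> 2. If $B=0$, return $1$. Otherwise return $1-B\prod_{i=1}^d \mathrm{Est}\big(U_i,u_i,\max(\ell-1,0)\big)$.

All calls use independent randomness. We store $U$ in a global bit array. Each call changes at most $\Delta$ bits and restores them on return, so its own work is $O(1)$.

**Lemma 4.** *If $a\Delta<1$, then $\mathrm{Est}(U,v,\ell)$ runs in expected time $O(\Delta^\ell)$. Its output lies in $[0,1]$, has mean $p(U,v)$, and has variance at most $(a^2\Delta)^\ell$.*

*Proof.* **Time.** A call with $\ell=0$ makes at most $a\Delta$ direct subcalls in expectation. It therefore leads to at most $\sum_{j\ge0}(a\Delta)^j=O(1)$ calls in expectation, and it halts almost surely. Each further level branches at most $\Delta$ ways, which gives the time bound. The output lies in $[0,1]$ by induction up the finite recursion tree.

**Mean.** By independence, the means $m(U,v)=\mathbb E\,\mathrm{Est}(U,v,0)$ satisfy the same equations (1) as $p$. Let $\beta=\max_{U,v}|m(U,v)-p(U,v)|$. For numbers in $[0,1]$ we have $|\prod x_i-\prod y_i|\le\sum|x_i-y_i|$. Hence $\beta\le a\Delta\beta$, and so $\beta=0$. For $\ell>0$, the claim follows by induction from (1) and independence.

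**Variance.** For independent $X,Y\in[0,1]$,
$$\operatorname{Var}(XY)=\mathbb E[X^2]\operatorname{Var}Y+(\mathbb EY)^2\operatorname{Var}X\le\operatorname{Var}X+\operatorname{Var}Y.$$
So the largest variance $W_\ell$ at level $\ell$ satisfies $W_\ell\le a^2\Delta\,W_{\ell-1}$ for $\ell\geq 1$, and $W_0\le1$. ∎

Each level thus multiplies the cost by $\Delta$ and the variance by at most $a^2\Delta<1/\Delta$. Averaging $\Delta$ independent copies would gain only the factor $1/\Delta$. This is why the algorithm is subquadratic.

### 2.2 From marginals to the partition function

**Lemma 5.** *Let $p_1,\dots,p_n\ge\kappa>0$. Let $X_1,\dots,X_n$ be independent, with $\mathbb EX_j=p_j$ and $\operatorname{Var}X_j\le\eta:=\kappa^2\varepsilon^2/(64n)$. Then, with probability at least $7/8$, all $X_j$ are nonzero and $\prod_j(p_j/X_j)\in[1-\varepsilon,1+\varepsilon]$.*

*Proof.* The variable $Y=\prod_j(X_j/p_j)$ has mean $1$ and variance at most $\big(1+\varepsilon^2/(64n)\big)^n-1\le\varepsilon^2/32$. By Chebyshev's inequality, $|Y-1|\le\varepsilon/2$ with probability at least $7/8$. In that case $|1/Y-1|\le\varepsilon$. ∎

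*Proof of Theorem 1.* Write $V=\{v_1,\dots,v_n\}$ and $V_j=\{v_j,\dots,v_n\}$, and let $p_j=p(V_j,v_j)$. The product $\prod_jp_j$ telescopes to $1/Z$, and $p_j\ge1-a\ge1/2$.

Take $\eta$ from Lemma 5 with $\kappa=1/2$. Let $\ell$ be the least integer with $(a^2\Delta)^\ell\le\eta$, so that $\Delta^\ell\le\Delta\eta^{-\gamma}$. Output
$$1\Big/\prod_{j=1}^n\mathrm{Est}(V_j,v_j,\ell).$$
By Lemmas 4 and 5, this lies in $(1\pm\varepsilon)Z$ with probability at least $7/8$, and the expected time is $O(n(n/\varepsilon^2)^\gamma)$. Stop the algorithm at eight times this bound. By Markov's inequality, that adds at most $1/8$ to the failure probability. Finally, $\gamma<1$ because $a^2\Delta<1/\Delta$. ∎

*Proof of Theorem A.* If $\Delta=2$, the graph is a disjoint union of paths and cycles, and $2\times2$ transfer matrices give $Z$ exactly in time $O(n)$. If $\Delta\ge3$, then
$$a^2\Delta<\lambda^2\Delta<\frac{\Delta}{(\Delta-1)^2}\,\Delta^{-2k}<\Delta^{-2k}.$$
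So Theorem 1 applies with $\gamma<1/(2k)$, and its running time is $O((n/\varepsilon)^{1+\gamma})$. ∎

## 3. Proof of Theorems 2 and B

For general spin systems, the next marginal we need depends on the spins already seen. The product in (1) becomes a decision tree, and we divide the effort among its branches in proportion to their weights.

### 3.1 A weighted estimator

Consider a finite set of *states* $s$, each with a probability vector $\pi_s$ on $[q]$ that we wish to estimate.

A *query tree* is a finite rooted tree labelled as follows. Each leaf carries a probability vector on $[q]$. Each internal node carries a state $t$ and has one child for each $c\in\operatorname{supp}\pi_t$. The *value* of a leaf is its label. If the root of $T$ has label $t$ and subtrees $T_c$, then
$$\operatorname{val}(T)=\sum_c\pi_t(c)\operatorname{val}(T_c).$$
A single leaf has depth $0$.

**Lemma 6.** *Fix $\theta\in(0,1)$ and $D\ge2$. Suppose that for each state $s$ we can compute, in constant time, query trees $T_j$ with at most $D$ nodes in total, and weights $a_j>0$ summing to $1$, such that*
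$$\pi_s=\sum_ja_j\operatorname{val}(T_j),\qquad\sum_ja_j\operatorname{depth}(T_j)\le\theta.\tag{2}$$
*Then we can sample exactly from $\pi_s$ in expected time $O(1)$. Moreover, for any $N\ge1$ and $c\in[q]$, we can produce an unbiased estimate of $\pi_s(c)$ with variance at most $1/N$ in expected time $O(N^\gamma)$, where $\gamma=\log D/\log(D/\theta)<1$.*

In our applications, the states in these trees differ from $s$ in $O(1)$ entries of a global array, so passing a state to a subcall takes constant time. A state may occur in its own trees.

*Proof.* **Sampling.** Define $\mathrm{Sample}(s)$ as follows. Choose $T_j$ with probability $a_j$. Walk down it, answering each node labelled $t$ by an independent call to $\mathrm{Sample}(t)$. Return a draw from the label of the leaf reached. By (2), all these labels are supported in $\operatorname{supp}\pi_s$, so the walks are well defined.

A call makes at most $\theta$ direct subcalls in expectation, so the expected time is $O(1)$. Let $\beta$ be the maximum over $s$ of the total variation distance between the law of $\mathrm{Sample}(s)$ and $\pi_s$. Couple each answer along the walk with an exact draw from $\pi_t$. By (2), this gives $\beta\le\theta\beta$, so $\beta=0$.

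**Estimation.** The following procedures distribute a real mass $w\ge0$ over $[q]$. Here $e_c$ is the $c$-th unit vector, and all calls use fresh randomness.

> **Flow**$(s,w)$: If $w\le1$, return $w\,e_{\mathrm{Sample}(s)}$. Otherwise return $\sum_j\mathrm{Push}(T_j,a_jw)$.
>
> **Push**$(T,w)$: If $T$ is a leaf, return $w\operatorname{val}(T)$. Otherwise let $t$ be its root label, compute $X=\mathrm{Flow}(t,w)$, and return $\sum_c\mathrm{Push}(T_c,X(c))$.

We claim that $X=\mathrm{Flow}(s,w)$ is a nonnegative vector with sum $w$, and that
$$\mathbb EX=w\pi_s,\qquad\operatorname{Var}\langle g,X\rangle\le w\quad\text{for all }g\in[0,1]^q.\tag{3}$$
In particular, $X$ is supported in $\operatorname{supp}\pi_s$. The claim is clear for $w\le1$.

Assume it for all masses up to $W$, and let $w\le W$. We show by induction on depth that $Y=\mathrm{Push}(T,w)$ is nonnegative with sum $w$, and that
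$$\mathbb EY=w\operatorname{val}(T),\qquad\operatorname{Var}\langle g,Y\rangle\le w\operatorname{depth}(T).\tag{4}$$
For a leaf this holds at every mass. Otherwise, condition on the vector $X$ computed at the root. The subtree calls are then independent, and they return nonnegative vectors with sums $X(c)$. So $\langle g,Y\rangle$ has conditional variance at most $w(\operatorname{depth}(T)-1)$. Its conditional mean is $\langle h,X\rangle$, where $h(c)=\langle g,\operatorname{val}(T_c)\rangle\in[0,1]$. Now (3) and the laws of total expectation and variance give (4).

If $1<w\le W/\theta$, every $T_j$ of positive depth receives mass $a_jw\le\theta w\le W$. Summing (4) over $j$ and using (2) proves the claim for $w$. Hence the claim holds for all masses, and $\mathrm{Flow}(s,N)(c)/N$ is the required estimate.

**Time.** In $\mathrm{Push}(T,w)$, the masses reaching any one level of $T$ sum to at most $w$. So a Flow call of mass $w$ directly generates at most $D$ Flow calls, of total mass at most $\theta w$. Starting from mass $N$, generation $i$ therefore contains at most $\min(D^i,\theta^iN)$ calls of mass greater than $1$. These two geometric sequences cross at the value $N^\gamma$, so
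$$\sum_{i\ge0}\min(D^i,\theta^iN)=O(N^\gamma).$$
Every Flow call except the first is generated by one of these calls. There are thus $O(N^\gamma)$ Flow calls, and each has constant expected cost of its own. ∎

### 3.2 Spin systems

A $q$-spin system has a nonnegative interaction matrix $A$ and field $b$. It gives $\sigma\in[q]^V$ the weight
$$\operatorname{wt}(\sigma)=\prod_{uv\in E}A_{\sigma(u),\sigma(v)}\prod_{v\in V}b_{\sigma(v)}$$
and the probability $\mu(\sigma)=\operatorname{wt}(\sigma)/Z$, where $Z$ is the total weight.

A partial configuration, or *pinning*, is *feasible* if it has positive probability. The system is *permissive* if a pinning is feasible whenever all vertex and edge factors within its domain are positive.

Write $\mu_v^\sigma$ for the marginal at $v$ given the pinning $\sigma$. *Strong spatial mixing* with rate $f$ means that $d_{\rm TV}(\mu_v^\sigma,\mu_v^{\sigma'})\le f(r)$ whenever $\sigma,\sigma'$ are feasible pinnings of the same set whose nearest disagreement is at distance $r$ from $v$. It is *exponential* if $f(r)=Ce^{-\alpha r}$ with $\alpha>0$.

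*Proof of Theorem 2.* Polynomial growth bounds the degrees. Since $f$ decays exponentially, we can fix integers $r,m\ge1$ such that every sphere of radius $r$ has at most $m$ vertices and $\theta:=qmf(r)<1$.

The states are the pairs $s=(\sigma,v)$ with $\sigma$ feasible and $v$ unpinned, and $\pi_s=\mu_v^\sigma$. We verify (2) using the decomposition of Anand and Jerrum [2].

Let $u_1,\dots,u_k$, with $k\le m$, be the unpinned vertices at distance $r$ from $v$. Let $\tau$ range over the assignments to these vertices for which $\sigma\tau$ is feasible. By permissiveness, we can list these $\tau$ in constant time. Each $\sigma\tau$ pins the whole sphere, so enumeration inside the ball gives $\mu_v^{\sigma\tau}$ in constant time. Put
$$\nu(c)=\min_\tau\mu_v^{\sigma\tau}(c),\qquad a=1-\sum_c\nu(c).$$
For any $\tau$ we have $a=\sum_c\big(\mu_v^{\sigma\tau}(c)-\nu(c)\big)\le qf(r)$. Also
$$\mu_v^\sigma=\nu+\sum_\tau\mu(\tau\mid\sigma)\,\big(\mu_v^{\sigma\tau}-\nu\big).$$

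By the chain rule, the right side equals $(1-a)\operatorname{val}(T_0)+a\operatorname{val}(T_1)$ for the following two trees.

- $T_0$ is a single leaf labelled $\nu/(1-a)$.
- $T_1$ queries $(\sigma,u_1)$, then $(\sigma\tau_1,u_2)$, and so on. Its leaf $\tau$ is labelled $(\mu_v^{\sigma\tau}-\nu)/a$. We omit $T_1$ if $a=0$.

These trees have bounded size, and $a\operatorname{depth}(T_1)\le\theta$. So Lemma 6 applies.

Now build a configuration $\sigma^*$ one vertex at a time, always choosing a spin $c$ that maximises $\nu(c)$ under the current pinning. This takes time $O(n)$. The $j$-th chosen spin has conditional probability $p_j\ge\nu(c)\ge(1-\theta)/q$, and
$$Z=\operatorname{wt}(\sigma^*)\Big/\prod_jp_j .$$
Take $\eta$ from Lemma 5 with $\kappa=(1-\theta)/q$, and estimate the $p_j$ independently by Lemma 6 with $N=1/\eta$. Lemma 5 and the time cutoff of Section 2.2 finish the proof. ∎

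The proof uses only bounded degree and the inequality $qmf(r)<1$ at one radius. It therefore also covers graphs of subexponential growth.

## 4. The whole uniqueness regime

We now prove Theorem 3. The plan is to compute each marginal deterministically to a small constant error, and then apply Lemma 6 to the rescaled *errors*. Step 1 is the known correlation decay argument of Weitz [8], with the potential function of Li, Lu and Yin [5]. Step 3 is an elementary Bernoulli factory, in the spirit of [7].

In Steps 1 and 2, implied constants depend only on $\Delta$ and $\lambda$.

**Step 1: a constant-precision approximation.** A state is a pair $s=(U,v)$, and $p_s=p(U,v)$. With $u_1,\dots,u_d$ as in Section 2.1, the *children* of $s$ are the states
$$s_i=\big(U\setminus\{v,u_1,\dots,u_{i-1}\},\,u_i\big).$$
Since $v$ is deleted, each child has at most $K:=\Delta-1$ children of its own. The identity $Z(U)=Z(U\setminus\{v\})+\lambda Z(U\setminus\{v,u_1,\dots,u_d\})$ gives
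$$p_s=F(p_{s_1},\dots,p_{s_d}),\qquad F(z)=\frac1{1+\lambda z_1\cdots z_d}.$$
All $p_s$ lie in the compact interval
$$J=\Big[\frac1{1+\lambda},\ \frac1{1+\lambda(1+\lambda)^{-\Delta}}\Big]\subset(0,1),$$
and $F$ maps $J^d$ into $J$.

Let $\omega(z)=z\sqrt{1-z}$. Since $\partial_iF=-F(1-F)/z_i$, we have
$$S(z):=\sum_i|\partial_iF(z)|\,\frac{\omega(z_i)}{\omega(F(z))}=\sum_i\sqrt{(1-F(z))(1-z_i)}.$$
Always $S\le\Delta$. If $d\le K$, pad $z$ with ones to length $K$, and let $g$ be its geometric mean. The Cauchy–Schwarz and AM–GM inequalities give
$$S(z)^2\le K^2(1-g)\,\frac{\lambda g^K}{1+\lambda g^K}.$$
The right side is less than $1$ exactly when $\lambda g^K(K^2(1-g)-1)<1$. On $[0,1]$, the function $g^K(K^2(1-g)-1)$ is largest at $g=1-1/K$, where it equals $(K-1)^{K+1}/K^K=1/\lambda_c$. By compactness, there is $\theta_0\in[1/2,1)$ such that
$$S(z)\le\theta_0\qquad\text{whenever }d\le K.\tag{5}$$

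Choose a coordinate $\varphi$ on $J$ with $\varphi'=1/\omega$. It is bi-Lipschitz. By (5) and the mean value theorem, $F$ is $\theta_0$-Lipschitz for the maximum norm in this coordinate when $d\le K$. It is $\Delta$-Lipschitz when $d=\Delta$, which can happen only at the root of the recursion.

Unrolling the recursion to depth $L$, with a fixed value from $J$ at the bottom, therefore approximates $p_s$ within $O(\theta_0^L)$. So for any fixed $\delta>0$ we can compute in constant time a number $y_s\in J$, determined by $s$, with
$$|y_s-p_s|\le\delta^2 .$$

**Step 2: a multilinear equation for the errors.** Put $\omega_s=\omega(y_s)$ if $s$ has at most $K$ children, and $\omega_s=2\Delta\,\omega(y_s)$ otherwise. These weights are bounded above and away from $0$. Define $x_s$ by
$$p_s=y_s+\delta\omega_sx_s .\tag{6}$$
Then $x_s=O(\delta)$.

Fix $s$, and use the index $0$ for $s$ and $i$ for $s_i$. The multilinear polynomial
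$$\Phi(z_0,\dots,z_d)=z_0+y_0\,(1-z_0-\lambda z_0z_1\cdots z_d)$$
satisfies $\Phi(p_0,\dots,p_d)=p_0$. Define coefficients $c_M$, for $M\subseteq\{0,\dots,d\}$, by the polynomial identity
$$\frac{\Phi(y_0+\delta\omega_0\xi_0,\dots,y_d+\delta\omega_d\xi_d)-y_0}{\delta\omega_0}=\sum_Mc_M\prod_{i\in M}\xi_i .$$
They are computable in constant time. Setting $\xi=x$ gives the exact equation
$$x_0=\sum_Mc_M\prod_{i\in M}x_i.\tag{7}$$

Write $\bar F=F(y_1,\dots,y_d)$, so that $y_0=\bar F+O(\delta^2)$. The coefficients satisfy the following bounds.

- $c_\varnothing=y_0(1-y_0/\bar F)/(\delta\omega_0)=O(\delta)$.
- $c_{\{0\}}=1-y_0/\bar F=O(\delta^2)$.
- $c_M=O(\delta^{|M|-1})=O(\delta)$ when $|M|\ge2$.
- For $i\ge1$, we have $c_{\{i\}}=(y_0/\bar F)^2\,\partial_iF(y_1,\dots,y_d)\,\omega(y_i)/\omega_0$. Hence $\sum_{i\ge1}|c_{\{i\}}|\le\theta_0+O(\delta^2)$. This uses (5) when $d\le K$, and $S/(2\Delta)\le1/2$ when $d=\Delta$.

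Now fix $\delta$ so small that, for every state, $|x_s|<1$, $y_s\pm\delta\omega_s\in[0,1]$, and
$$\sum_M\max(1,|M|)\,|c_M|\le\theta:=\frac{1+\theta_0}{2}.\tag{8}$$

**Step 3: applying Lemma 6.** Let $\pi_s$ be the distribution on $\{-1,+1\}$ with mean $x_s$. It has full support.

For each $M$ with $c_M\ne0$, let $T_M$ be the tree that queries the states indexed by $M$ in turn. Label each leaf by the point mass at $\operatorname{sign}(c_M)$ times the product of the answers. Give $T_M$ weight $|c_M|$. Give the remaining weight, which is positive by (8), to a single leaf labelled by the uniform distribution.

By (7), this mixture has mean $x_s$, so it equals $\pi_s$. By (8), it satisfies the depth condition in (2).

Lemma 6 now gives an unbiased estimate $X$ of $\pi_s(+1)$ with variance at most $1/N$, in expected time $O(N^\gamma)$ with $\gamma<1$. By (6), $y_s+\delta\omega_s(2X-1)$ is an unbiased estimate of $p_s$. Its variance is at most $1/N$, since $2\delta\omega_s\le1$. The argument of Section 2.2, with $\kappa=1/(1+\lambda)$ and $N=1/\eta$, proves Theorem 3. ∎

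The construction also gives a perfect marginal sampler with constant expected running time for every $\lambda<\lambda_c(\Delta)$. Draw $\xi=\mathrm{Sample}(s)$, and declare $v$ unoccupied with probability $y_s+\delta\omega_s\xi$. The existence of such a sampler is the hypothesis of the black-box reduction in [3].
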